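\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Only quadrics have integrable geodesics\\ for every scalar product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic flow on a quadric is integrable for every ambient scalar product, Euclidean or not. We prove the converse in all dimensions: on any other smooth non-degenerate hypersurface, for almost every scalar product, the geodesic flow has no non-trivial polynomial integral of any degree, even locally. We also prove that every smooth positively curved convex hypersurface, except the ellipsoid, has linear images with chaotic billiard and with chaotic geodesic flow. An analytic oval that is not an ellipse acquires a billiard of positive topological entropy when it is stretched along its diameter by any factor outside a discrete set.
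\end{abstract}

\section{Introduction} \label{intro}

Jacobi's integration of the geodesics on an ellipsoid extends to all quadrics. As Genin, Khesin and Tabachnikov showed \cite{GKT,KT}, it also survives a change of signature. If $f$ is a polynomial of degree two then, whatever the scalar product, the Joachimsthal function
$$
\langle \nabla f,\nabla f\rangle\, d^2f(v,v)
$$
is constant along the geodesics on $f=0$. Thus a quadric is integrable because of its affine shape alone. We show that no other non-degenerate hypersurface has this property.

For one fixed scalar product, Jacobi's theorem has no converse. Surfaces of revolution are integrable and, by the solution of Weyl's problem, every positively curved Liouville metric on the sphere is realized by a convex surface. A better question is suggested by the last section of \cite{GKT}, which deals with light-like billiards: there one fixes an oval, varies the Lorentz structure, and expects only ellipses to stay integrable. We take the same point of view on geodesic flows and on Euclidean billiards. Varying the scalar product within one signature is the same as applying linear maps to the hypersurface.

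Throughout, smooth means $C^\infty$, and an {\it oval} or an {\it ovaloid} is a smooth closed convex curve or hypersurface with definite second fundamental form. The results are as follows.
\begin{enumerate}
\item Let $M\subset\R^{n+1}$, $n\ge 2$, be a smooth hypersurface with non-degenerate second fundamental form that contains no open piece of a quadric. For almost every scalar product, of any signature, every local integral of the geodesic flow on $M$ that is polynomial in momenta is a polynomial in the energy. If $n\ge3$, the light-like geodesics have no polynomial integrals either (Theorem \ref{main}).

\item Stretch an analytic oval, other than an ellipse, along a diameter by a factor $t>1$. The resulting billiard has positive topological entropy for all $t$ outside a bounded set that can accumulate only at $1$ (Theorem \ref{stretch}).

\item Every ovaloid, other than an ellipsoid, has linear images whose billiard has positive topological entropy. If its dimension is at least two, the same holds for the geodesic flow (Theorem \ref{chaos}).
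\end{enumerate}

Let us compare this with what is known. Kruglikov and Matveev \cite{KM} proved that a generic metric has no non-trivial polynomial integrals. Positive entropy is generic for geodesic flows on convex hypersurfaces \cite{KW,Cl} and for convex billiards \cite{Ch,BDLGT}; for analytic tables, and for tables given by trigonometric polynomials, this is a recent theorem of Baldom\'a, Florio, Leguil and Seara \cite{BFLS}. These results use infinite-dimensional spaces of perturbations. Ours hold for every non-quadratic shape and use only linear maps, in Theorem \ref{stretch} a single explicit one-parameter family. Non-integrability is also known for particular families of surfaces and tables, see \cite{BMP,CW,DR}. Work on the Birkhoff conjecture \cite{KS,BM}, including the recently announced proof \cite{OA}, assumes a foliation by caustics or a supply of rational caustics, and does not show that a non-elliptic table is chaotic.

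Although Theorem \ref{main} is of interest for Euclidean metrics, its proof is pseudo-Euclidean. In Section \ref{limits} we show how integrals pass to limits, and in Section \ref{cayley} that every non-quadric degenerates to the Cayley cubic. We place the Cayley surface in Minkowski space so that its {\it tropic}, the curve along which the induced metric degenerates, is tangent to the null direction at one point. This is the case left aside in the local analysis of \cite{GKT}. In Section \ref{tropic}, two geodesics through this point are used to exclude integrals of all degrees at once. Section \ref{converse} is an induction on the dimension. Sections \ref{billiard} and \ref{ovaloid} concern entropy and can be read independently.

\section{Polynomial integrals and their limits} \label{limits}

Consider a non-degenerate metric $g$ whose coefficients are formal power series, with complex coefficients, at a point of $\C^n$. Let $H$ be its Hamiltonian, and let $DF=\{F,H\}$ be the derivative along the geodesic flow. By a {\it polynomial} we mean a homogeneous polynomial in momenta whose coefficients are power series. The sign $\equiv$ denotes congruence modulo $H$. For $k\ge1$, set
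$$
\cK_k(g)=\{F:\ \deg F=k,\ DF=0\},
$$
$$
\cL_k(g)=\{F:\ \deg F=k,\ DF\equiv0\}\,/\,\{F\equiv 0\}.
$$
The first space consists of Killing tensors. The second consists of integrals of the light-like geodesics, that is, trace-free conformal Killing tensors. A polynomial $\varphi$ is {\it exact} if $\varphi\equiv DG$ for some polynomial $G$.

It is well known that the equation $DF=\varphi$ for $n\ge2$, and the equation $DF\equiv\varphi$ on a trace-free $F$ for $n\ge3$, have finite type, see \cite{Wo,BCEG,KM}. This means that, for some $N=N(n,k)$, the derivatives of $F$ of order $N+1$ are linear combinations of lower derivatives of $F$ and of derivatives of $\varphi$, with coefficients that are universal polynomials in the derivatives of $g$ and in $1/\det g$. We use three consequences.
\begin{enumerate}
\item[(a)] A solution, formal or smooth on a connected manifold, is determined by its $N$-jet at a point.
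\item[(b)] If $g$ and $\varphi$ are holomorphic then a formal solution converges. It continues analytically along every path on which $g$ and $\varphi$ are holomorphic and $g$ is non-degenerate.
\item[(c)] For $\varphi=0$, the $N$-jets of formal solutions form the kernel of a matrix, with infinitely many rows, whose entries are polynomials in the Taylor coefficients of $g$ and in $1/\det g$.
\end{enumerate}

Say that $g$ {\it has no integrals of degree} $k$ if either $n=2$ and $\cK_k(g)$ contains only multiples of a power of $H$, or $n\ge3$ and $\cL_k(g)=0$. By (c), this property is open with respect to convergence of Taylor coefficients, and it is Zariski open in an algebraic family of metrics.

We also need a version of Poincar\'e's first order obstruction. If $DF=\alpha H$, set
$$
F\cdot\varphi=\{F,\varphi\}-\alpha\varphi .
$$
For $F=HR$ one has $F\cdot\varphi\equiv-D(R\varphi)$. Hence, up to exact terms, $F\cdot\varphi$ depends only on the class of $F$ in $\cL_k$.

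\begin{lemma} \label{first}
Let $n\ge3$, and let $g_\eps$ be a holomorphic family of metrics with Hamiltonians $H_\eps=H+\eps\varphi+O(\eps^2)$. If $\cL_k(g_\eps)\ne0$ for a sequence of non-zero $\eps\to0$, then $F\cdot\varphi$ is exact for some non-zero $F\in\cL_k(g_0)$.
\end{lemma}

\proof
Choose trace-free $F_\eps$, with $N$-jets of norm one, such that $\{F_\eps,H_\eps\}=\alpha_\eps H_\eps$. Along a subsequence the $N$-jets converge, and then all Taylor coefficients of $F_\eps$ and $\alpha_\eps$ converge. The limit $F$ is a non-zero element of $\cL_k(g_0)$, and
$$
F\cdot\varphi=-\lim \eps^{-1}(DF_\eps-\alpha_\eps H).
$$
The equation $DG+\beta H=F\cdot\varphi$ is a linear system on the Taylor coefficients of $G$ and $\beta$, with finitely many unknowns in each equation. Each finite subsystem is solvable, because its right hand side is a limit of solvable ones. Hence so is the whole system.
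\proofend

\section{Degeneration to the Cayley cubic} \label{cayley}

The {\it Cayley cubic} $X_n\subset\C^{n+1}$ is given by the equation
\begin{equation} \label{Cayley}
z=xy+\frac{x^3}{6}+w_1^2+\dots+w_{n-2}^2 .
\end{equation}
It is affinely homogeneous. Indeed, moving the origin to another point adds to (\ref{Cayley}) linear terms and a multiple of $x^2$, which are absorbed by linear changes of $z$ and of $y$, respectively.

Write a smooth hypersurface $M$ near a point $O$ as a graph $z=f_2+f_3+\dots$ over its tangent hyperplane, where $f_i$ is a form of degree $i$ and $f_2$ is non-degenerate. Call $O$ a {\it cubic point} if $f_3$ is not divisible by $f_2$. By the theorem of Maschke, Pick and Berwald, a connected non-degenerate hypersurface without cubic points lies on a quadric, see \cite{NS}.

\begin{proposition} \label{degen}
Suppose that some complex quadratic form induces, at some point of $X_n$, a metric with no integrals of degree $k$. Let $O$ be a cubic point of a non-degenerate hypersurface $M\subset\R^{n+1}$. Then every quadratic form outside a proper algebraic subset induces at $O$ a metric with no integrals of degree $k$.
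\end{proposition}

\proof
Since $f_2$ has no multiple factors, there is a complex vector $e$ with $f_2(e)=0$ and $f_3(e)\ne0$. Choose complex linear coordinates in which $\partial_x$ is proportional to $e$, $f_2=xy+\sum w_i^2$, and the coefficient of $x^3$ in $f_3$ is $1/6$. Let $f$ be the Taylor series of $M$. For $t\ne0$, the formal hypersurface
$$
z=t^{-6}f(t^2x,\,t^4y,\,t^3w)
$$
is a linear image of $M$, and it tends to $X_n$ as $t\to0$.

By homogeneity, we may assume that the given point of $X_n$ is the origin. For small $t$, the given form induces on the above hypersurface a metric with no integrals of degree $k$. Pulling the form back, we get a complex form with this property for $M$. Hence all forms in a non-empty Zariski open set have it. Finally, a proper algebraic subset of the space of complex forms meets the real forms in a proper algebraic subset.
\proofend

\section{Geodesics near a singular point of the tropic} \label{tropic}

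Consider the surface $z=xy+\kappa x^3/3$ in Minkowski space with the metric $dy^2-dx\,dz$. With $u=y-x^2/4$ and $\lambda=\kappa+1/2$, the induced metric is
\begin{equation} \label{model}
g_\lambda=du^2-\tau\,dx^2,\qquad \tau=u+\lambda x^2 .
\end{equation}
The tropic is the parabola $\tau=0$. At the origin it is tangent to the null direction, and the null curves have a folded singular point in the sense of Davydov \cite{Da}. We consider $g_\lambda$ on $\Omega=\{\tau\ne0\}\subset\C^2$, with the base point $(x,u)=(0,1)$, and we assume that
\begin{equation} \label{irr}
\sqrt{1+16\lambda}\notin\Q .
\end{equation}
The surface $X_2$ has $\lambda=1$ and satisfies (\ref{irr}). The quadric has $\lambda=1/2$ and does not.

Let $p,q$ be the momenta conjugate to $x,u$, so that $2H=q^2-p^2/\tau$. The vector field $E=x\partial_x+2u\partial_u$ is a homothety of $g_\lambda$. Lift it to the cotangent bundle, and say that $F$ has {\it weight} $m$ if $(E-m)^jF\equiv0$ for some $j$. The weights of $x,u,p,q$ are $1,2,-1,-2$, and $D$ lowers weights by $4$.

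We compute the weight of an integral in two ways, near a null geodesic and near a space-like one. Restricting an integral to the null directions is a classical device, see \cite{Ko}, and the use of irrational scaling exponents is in the spirit of Yoshida \cite{Yo}.

\begin{lemma} \label{null}
Let a polynomial $F$ continue analytically along all paths in $\Omega$ and satisfy $DF\equiv0$. If $F$ has a non-zero integer weight $m$ then $F\equiv0$.
\end{lemma}

\proof
Suppose that $F\not\equiv0$. Applying a power of $E-m$, we may assume that $EF\equiv mF$.

Let $a$ be a root of $4a^2=a+\lambda$. By (\ref{irr}), $a\notin\Q$. On the parabola $u=ax^2$ one has $\tau=(2ax)^2$, so this parabola is a leaf of the null foliation $du=\sqrt\tau\,dx$. The variational equation along it is $\delta'=\delta/(4ax)$. Thus, near a point of the parabola with $x\ne0$, the foliation has a first integral
$$
I=(u-ax^2)\,x^{-1/(4a)}+O\big((u-ax^2)^2\big).
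$$
Since $E$ preserves the foliation, $EI$ is a function of $I$, and
$$
EI=\nu I+O(I^2),\qquad \nu=2-\frac1{4a}\notin\Q .
$$

The cone $H=0$ has two branches, which are interchanged by a loop around the tropic. Choose a branch on which $F$ is not identically zero. Continue $F$ to our point along a path that turns this branch into the set of covectors $\rho\,dI$. For a constant $\rho$, the graph of $\rho\,dI$ is a Lagrangian surface in $H=0$, so it is invariant under the geodesic flow. Hence $\rho$ and $I$ are both integrals on this branch, and there $F=\rho^kf(I)$, where $k=\deg F$.

One has $E\rho=-(\nu+O(I))\rho$. If $f$ vanishes at $0$ to order $j$, it follows that $m=(j-k)\nu$. This is not a non-zero integer.
\proofend

\begin{proposition} \label{two}
Every polynomial integral of $g_\lambda$ is a multiple of a power of $H$.
\end{proposition}

\proof
The field $E$ acts on the finite-dimensional space $\cK_k(g_\lambda)$. Let $F$ be an eigenvector with eigenvalue $m$. Expand it in powers of $x$ and $p$ along the geodesic $x=p=0$, and let
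$$
F_j=\sum_i f_i(u)\,x^{j-i}p^iq^{k-i}
$$
be the non-zero part of the lowest degree $j$. Since
$$
D=q\,\partial_u-\frac p\tau\,\partial_x-\frac{p^2}{2\tau^2}\,(\partial_q+2\lambda x\,\partial_p),
$$
one has
\begin{equation} \label{low}
q\,\partial_uF_j=\frac pu\,\partial_xF_j .
\end{equation}
All the monomials $x^{j-i}p^iq^{k-i}$ have the same weight $j-2k$. Therefore $f_i=c_iu^\sigma$, where $m=j-2k+2\sigma$. The lowest power of $p$ in (\ref{low}) gives $\sigma=0$. Then $\partial_xF_j=0$, so $F_j=c_jp^jq^{k-j}$ and $j\le k$. Thus $m=j-2k$ is a negative integer.

By (b) and Lemma \ref{null}, every generalized eigenvector, and hence every element of $\cK_k$, is divisible by $H$. The quotient is again an integral, and we conclude by induction on $k$.
\proofend

\begin{remark}
{\rm This gives an obstruction for a fixed metric as well. Consider a smooth surface $z=xy+\gamma y^2+\kappa x^3/3+\dots$ in the same Minkowski space, the dots denoting the other terms of degree at least three. The conformal scaling $(x,y,z)\mapsto(tx,t^2y,t^3z)$ degenerates its metric to (\ref{model}). So if $\sqrt{9+16\kappa}\notin\Q$, in particular if $\kappa<-9/16$, there are no non-trivial polynomial integrals near the origin on either side of the tropic. Here a 3-jet at one point rules out all degrees.}
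\end{remark}

\section{Converse of Jacobi's theorem} \label{converse}

\begin{proposition} \label{all}
For all $n\ge2$ and $k\ge1$, some complex quadratic form induces, at some point of $X_n$, a metric with no integrals of degree $k$.
\end{proposition}

For $n=2$ this follows from Proposition \ref{two}. The next three subsections prove the rest.

\subsection{Adding a variable} \label{add}

Let a form $b$ on $\C^n$ induce a non-degenerate metric $g'$, with Hamiltonian $H'$, at a point of $X_{n-1}$. In $\C^n\times\C$, with the form $b+dw^2$, consider the hypersurface
$$
z=xy+\frac{x^3}6+w_1^2+\dots+w_{n-3}^2+\eps(w+z)^2
$$
and its induced metric $g_\eps$. For $\eps\neq0$ the hypersurface is a linear image of $X_n$, while $g_0=g'+dw^2$. It suffices to choose $b$ so that $\cL_k(g_\eps)=0$ for small $\eps\ne0$.

Let $s$ be the momentum conjugate to $w$. From now on $H=H'+s^2/2$ and $D$ refer to $g_0$, and $z$ is regarded as a function on $X_{n-1}$. Let $B$ be the linear function $b(\partial_z,\cdot\,)$. Then
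$$
g_\eps=g_0+2\eps\,dB\;d\big((w+z)^2\big)+O(\eps^2),
$$
and the first variation of the Hamiltonian is
\begin{equation} \label{phi}
\varphi=-DB\cdot D\big((w+z)^2\big)=-2ws\,DB-2(w\,Dz+zs)\,DB-h_2 ,
\end{equation}
where $h_r=DB\cdot D(z^r)$ for $r=1,2$ (in these two formulas the dot is the ordinary product). In particular, the operation of Section \ref{limits} gives
\begin{equation} \label{sk}
s^k\cdot\varphi=-ks^{k-1}\partial_w\varphi=2k\,s^{k-1}h_1+2k\,D(s^kB).
\end{equation}

\begin{lemma} \label{divide}
Let $DG\equiv s\psi$, and write $G|_{s=0}=\sum G_iw^i$. Then $\{G_i,H'\}$ is divisible by $H'$ for all $i$. If all $G_i$ are divisible by $H'$, then $G\equiv sG'$ with $DG'\equiv\psi$.
\end{lemma}

\proof
For the first claim, set $s=0$ in the congruence. If $G|_{s=0}=H'R$ then $G-HR=sG'$ for some $G'$. Hence $s(DG'-\psi)\equiv0$, and $s$ can be cancelled since it does not divide $H$.
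\proofend

\begin{lemma} \label{field}
Let $G$ be linear in momenta, with $DG\equiv h_r$ and $\partial_wG=cs$ for a constant $c$. Then there is a vector field $Z$ on $X_{n-1}$, defined near the base point, such that
\begin{equation} \label{lie}
L_Zg'=2\,dB\;d(z^r)+2c\,g' .
\end{equation}
\end{lemma}

\proof
Write $G=Z+(\beta+cw)s$, where $Z$ and $\beta$ depend on neither $w$ nor $s$, and let $DG=h_r+fH$. The coefficient of $s^2$ gives $f=2c$. Setting $s=0$ yields $\{Z,H'\}=h_r+2cH'$, which is (\ref{lie}).
\proofend

\subsection{Dimension three} \label{three}

Let $n=3$ and $b=dy^2-dx\,dz$. Then $g'$ is the metric (\ref{model}) with $\lambda=1$, and $B=-x/2$. Extend the homothety to $E=x\partial_x+2u\partial_u+2w\partial_w$, with momentum $P=xp+2uq+2ws$. The weights of $s,z,h_1,h_2$ are $-2,3,-4,-1$. The three terms on the right of (\ref{phi}) have weights $-3,-2,-1$.

\begin{lemma} \label{kernel}
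The operator $\partial_w$ is nilpotent on $\cL_k(g_0)$, and its kernel is spanned by $s^k$. The weights in $\cL_k(g_0)$ are among $-2k,-2k+2,\dots$, and only the multiples of $s^k$ have weight $-2k$.
\end{lemma}

\proof
Modulo $H$, a polynomial is uniquely written as $F_0+sF_1$ with $F_0,F_1$ independent of $s$. If this class lies in $\cL_k$ and is killed by $\partial_w$, then $F_0$ and $F_1$ are integrals of $g'$. By Proposition \ref{two} they are multiples of powers of $H'\equiv-s^2/2$. This identifies the kernel. The other claims follow because $\cL_k$ is finite-dimensional and $\partial_w$ lowers weights by $2$.
\proofend

\begin{lemma} \label{nonexact}
For $j\ge0$ and $r=1,2$, the polynomial $s^jh_r$ is not exact.
\end{lemma}

\proof
Suppose that $DG\equiv s^jh_r$, and let $m=3r-3-2j$. Then $(E-m)G\in\cL_{j+1}$, so the class of $G$ lies in a finite-dimensional $E$-invariant space. Replacing $G$ by a component, we assume that it has weight $m$.

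If $j\ge1$ then $m$ is negative or odd. So the coefficients $G_i$ of Lemma \ref{divide} have non-zero integer weights $m-2i$. By (b) and Lemma \ref{null} they are divisible by $H'$, and Lemma \ref{divide} lowers $j$ by one. Thus we may assume that $j=0$.

Now $\partial_wG\in\cL_1$ has weight $-2$ or $1$, so it is a multiple of $s$ by Lemma \ref{kernel}. Apply Lemma \ref{field}, and remove the last term of (\ref{lie}) by subtracting a multiple of the homothety. After rescaling, $dx\,d(z^r)$ is the Lie derivative of $g'$ along a field $A\partial_x+C\partial_u$. In components,
\begin{equation} \label{comp}
C_u=0,\qquad 2C_x-2\tau A_u=(z^r)_u,\qquad -C-2xA-2\tau A_x=(z^r)_x ,
\end{equation}
where
$$
z=x\tau-\frac{7x^3}{12},\qquad z_u=x,\qquad z_x=\tau+\frac{x^2}4 .
$$
The first two equations give
$$
A=\ell(x)\log\tau-(r-1)\,x^2\tau+A_0(x),
$$
with $\ell=C_x-x/2$ if $r=1$. The logarithmic terms of the third equation give $x\ell+\tau\ell'=0$, so $\ell=0$.

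Both sides of the third equation are now polynomials in $\tau$ with coefficients depending on $x$. If $r=2$, the coefficient of $\tau^2$ is $4x$ on the left and $2x$ on the right. If $r=1$, then $C=x^2/4+const$, and the coefficient of $\tau$ gives $A_0=-x/2+const$. The term free of $\tau$ then contains $3x^2/4$ on the left and $x^2/4$ on the right. Both cases are impossible.
\proofend

Suppose that $\cL_k(g_\eps)\ne0$ for a sequence $\eps\to0$, and take $F$ from Lemma \ref{first}. Let
$$
V=\{G\in\cL_k(g_0):\ G\cdot h_2\ \mbox{is exact}\}.
$$
The exact polynomials form an $E$-invariant space, and weights add under the operation $F\cdot\varphi$. Since $-h_2$ is the term of the highest weight in $\varphi$, the highest weight component of $F$ lies in $V$.

The space $V$ is invariant under $\partial_w$. If it contained anything besides the multiples of $s^k$ then, by Lemma \ref{kernel}, it would contain an element $G$ with $\partial_wG=2s^k$, that is, $G=Ps^{k-1}+cs^k$. But $\{P,H\}=4H$ and $\{P,h_2\}=h_2$, whence
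$$
G\cdot h_2=-3s^{k-1}h_2,
$$
contrary to Lemma \ref{nonexact}. So the highest component of $F$ is a multiple of $s^k$. As $-2k$ is the lowest possible weight, so is $F$ itself. By (\ref{sk}), $s^{k-1}h_1$ is exact, again contrary to Lemma \ref{nonexact}. This proves Proposition \ref{all} for $n=3$.

\subsection{Higher dimensions} \label{higher}

Let $n\ge4$. By induction and Zariski openness, all forms $b$ outside countably many proper algebraic subsets satisfy $\cL_k(g')=0$ for every $k\ge1$, at the origin of $X_{n-1}$. Choose such a $b$ that is non-degenerate, has non-degenerate restriction to the plane $\Pi$ spanned by $\partial_y$ and $\partial_z$, and for which the vector $\partial_z$ and the covector $dx$ are not null.

Repeated use of Lemma \ref{divide} shows that $\cL_k(g_0)$ is spanned by $s^k$. If $\cL_k(g_\eps)\ne0$ for a sequence $\eps\to0$ then, by Lemma \ref{first} and (\ref{sk}), $s^{k-1}h_1$ is exact. By Lemma \ref{divide} again, $h_1\equiv DG$ for some $G$. Since $\partial_wG\in\cL_1(g_0)$, Lemma \ref{field} provides a field $Z$ satisfying (\ref{lie}) with $r=1$.

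Let $Y$ be the position vector in $\C^n$. Equation (\ref{lie}) says that $Z-z\partial_z-cY$ is an infinitesimal bending of $X_{n-1}$. A hypersurface of dimension at least three with non-degenerate second fundamental form is infinitesimally rigid, see \cite{DaR}. The usual proof is valid over $\C$: by the linearized Gauss equation, the variation of the second fundamental form has zero Kulkarni--Nomizu product with that form, and therefore vanishes. Hence $Z$ is the restriction of an affine vector field with linear part
$$
S=R+z\partial_z+cY,
$$
where $R$ is skew-symmetric with respect to $b$.

This field is tangent to the irreducible cubic $f=z-xy-x^3/6-\sum w_i^2=0$, so $Zf=3tf$ for a constant $t$. We compare terms in this identity. The cubic terms give $Sx=tx$. The quadratic terms show that $Sw_i$ involves neither $y$ nor $z$, and that $Sy=2ty$ modulo $x$ and the $w_i$. The linear terms show that $z$ enters $Sz$ with the coefficient $3t$.

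Thus $R$ has the eigencovector $dx$ with eigenvalue $t-c$, the eigenvector $\partial_z$ with eigenvalue $3t-c-1$, and the invariant plane $\Pi$ on which its trace is $5t-2c-1$. By skew-symmetry and the choice of $b$, all three numbers vanish. This gives both $2t=1$ and $3t=1$, a contradiction. Proposition \ref{all} is proved.
\proofend

\subsection{The theorem}

\begin{theorem} \label{main}
Let $M\subset\R^{n+1}$, $n\ge2$, be a smooth hypersurface with non-degenerate second fundamental form, no open subset of which lies on a quadric. There is a countable union $\Sigma$ of proper algebraic subsets of the space of quadratic forms on $\R^{n+1}$ with the following property. Let $b\notin\Sigma$, and let $U\subset M$ be a connected open set on which $b$ induces a non-degenerate metric. Then every integral of the geodesic flow on $U$ that is polynomial in momenta is a polynomial in the energy. If $n\ge3$, then $U$ also has no non-zero trace-free conformal Killing tensors of positive degree.
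\end{theorem}

\proof
The cubic points are dense in $M$; choose a countable dense set of them. Propositions \ref{degen} and \ref{all} give a proper algebraic subset for each of these points and each $k$. Let $\Sigma$ be their union.

The homogeneous components of an integral are integrals, so consider one, $F$, of degree $k$. Take its Taylor series at a chosen point of $U$. If $n=2$, this series is a multiple of a power of $H$, and by (a) so is $F$. If $n\ge3$, the Taylor series of a trace-free conformal Killing tensor vanishes, and by (a) so does the tensor. In particular, $F$ is divisible by $H$, and we conclude by induction on $k$.
\proofend

By (a), a non-trivial integral on a connected hypersurface stays non-trivial on every open subset. Applying the theorem to the set of cubic points, we obtain the converse of Jacobi's theorem.

\begin{corollary}
Suppose that the geodesic flow on a connected smooth non-degenerate hypersurface has a polynomial integral, independent of the energy, for a set of Euclidean scalar products of positive measure. Then the hypersurface lies on a quadric.
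\end{corollary}

No bound on the degree of the integrals is assumed, nor any regularity of their dependence on the scalar product. Non-degeneracy cannot be dropped, since a developable surface is flat for every scalar product.

\section{Rigidity of ellipses as tables with zero entropy} \label{billiard}

The billiard map of an oval is a twist map of the annulus with coordinates $(s,\theta)$, the position on the oval and the angle with it. By an {\it invariant circle} we mean a homotopically non-trivial one, and by a {\it diameter}, a chord of maximal length. We use the following facts; see \cite{MF} for the first two.
\begin{enumerate}
\item An invariant circle is the graph of a Lipschitz function of $s$, with a Lipschitz constant that is locally uniform in the table. So the existence of an invariant circle with rotation number $1/2$ is a closed condition.
\item Every segment of an orbit on an invariant circle maximizes the length among the configurations with the same lifted end points and the same number of links. If the rotation number is $1/2$, the periodic orbits on the circle are exactly the diameters.
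\item If the topological entropy is zero, there is an invariant circle with every rotation number (Angenent \cite{An}).
\end{enumerate}

Euclidean structures on the plane, up to scale, form a hyperbolic plane. Let $\mathcal Z(\gamma)$ be the closed set of those for which the billiard in $\gamma$ has an invariant circle with rotation number $1/2$. Outside $\mathcal Z(\gamma)$, the entropy is positive.

\begin{proposition} \label{compact}
If a smooth oval $\gamma$ is not an ellipse then $\mathcal Z(\gamma)$ is compact.
\end{proposition}

\proof
Otherwise $\mathcal Z(\gamma)$ contains structures $dx_k^2+\eps_k^2dy_k^2$, where $\eps_k\to0$ and the linear coordinates $(x_k,y_k)$ converge to coordinates $(x,y)$. The respective diameters $A_kB_k$ converge to the chord $AB$ that joins the points where $x$ is minimal and maximal. After an affine change of $x$, and after adding an affine function of $x$ to $y$, we have $A=(0,0)$ and $B=(1,0)$.

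Fix $P\in\gamma$, different from $A$ and $B$. Let $Q_k,P,R_k$ be consecutive points of the orbit on the $k$-th invariant circle. The induced homeomorphism of $\gamma$ preserves orientation and interchanges $A_k$ and $B_k$. So, in the lift, one of $A_k,B_k$ lies between $Q_k$ and $P$, and the other between $P$ and $R_k$. By maximality, the length of $Q_kPR_k$ does not increase when $P$ is replaced by $A_k$ or by $B_k$.

Pass to limits $Q,R$ along a subsequence. The convex function
$$
\xi\mapsto|\xi-x(Q)|+|\xi-x(R)|,\qquad 0\le\xi\le1,
$$
is at least as large at the interior point $x(P)$ as at both ends. Hence it is constant, and $\{Q,R\}=\{A,B\}$.

Let $m_1,m_2,m$ be the slopes $dy_k/dx_k$ of $Q_kP$, of $PR_k$ and of the tangent at $P$. They have finite limits, and the reflection law reads
$$
\arctan(\eps_km_1)+\arctan(\eps_km_2)=2\arctan(\eps_km).
$$
In the limit, $m_1+m_2=2m$. This relation is not affected by our change of coordinates, so each arc $AB$ satisfies
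$$
2y'=\frac yx+\frac y{x-1},\qquad\mbox{that is,}\qquad y^2=c\,x(1-x).
$$
The curvature is continuous at $A$, so $c$ is the same for both arcs, and $\gamma$ is an ellipse.
\proofend

For an analytic oval, this can be carried back from very long tables to the given one.

\begin{theorem} \label{stretch}
Let $\gamma$ be an analytic oval in the Euclidean plane, other than an ellipse. Let $\gamma_t$ be obtained from it by stretching along a diameter by the factor $t>1$. Then the billiard in $\gamma_t$ has positive topological entropy for all $t$ outside a bounded set that has no accumulation points in $(1,\infty)$.
\end{theorem}

\proof
Let the diameter $AB$ lie on the $x$-axis. We keep $\gamma$ fixed and use the metrics
$$
(dx^2+dy^2)+(t^2-1)\,dx^2 .
$$
As functions of a chord, both summands are maximal at $AB$. For the second one, this maximum is unique and non-degenerate. So, for $t>1$, the chord $AB$ is the only diameter and a non-degenerate maximum of length. Therefore it is a hyperbolic orbit with positive multipliers \cite{MM}. Let $a=(A,\pi/2)$ and $b=(B,\pi/2)$ be the corresponding fixed points of the square $F_t$ of the billiard map.

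Let $\mathcal T$ be the set of those $t>1$ for which the metric lies in $\mathcal Z(\gamma)$. It is closed in $(1,\infty)$, and bounded by Proposition \ref{compact}. For $t\in\mathcal T$, the part of an invariant circle over the open upper arc $AB$ contains no fixed points of $F_t$. Replacing the circle by its image under the time reversal $\theta\mapsto\pi-\theta$ if necessary, we assume that $F_t$ moves this part from $a$ to $b$. It is then both an unstable branch of $a$ and a stable branch of $b$.

Suppose that distinct $t_k\in\mathcal T$ converge to $t_0>1$. We may assume that their circles converge to a circle for $t_0$. For $t$ near $t_0$, the unstable branch of $a$ has a parameterization $(s_t(\sigma),\theta_t(\sigma))$, $\sigma>0$, analytic in $(t,\sigma)$, in which $F_t$ acts as $\sigma\mapsto\mu_t\sigma$ with $\mu_t>1$. The local stable manifold of $b$ is a graph $\theta=\psi_t(s)$ over a fixed neighborhood $J$ of $B$, analytic in $(t,s)$.

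Choose an interval $[\sigma_0,2\mu_{t_0}\sigma_0]$ that is mapped by $s_{t_0}$ into the interior of $J$. For $\sigma$ in this interval, the analytic function
$$
\theta_t(\sigma)-\psi_t(s_t(\sigma))
$$
vanishes at $t=t_k$ for all large $k$. Hence it vanishes identically. Thus, for all $t$ near $t_0$, the two branches share a fundamental arc, and so they coincide. This connection, its image under the billiard map, and the points $a,b$ form an invariant Jordan curve close to the circle for $t_0$. Therefore a neighborhood of $t_0$ lies in $\mathcal T$.

We have shown that the set of accumulation points of $\mathcal T$ is open and closed in $(1,\infty)$. Being bounded, it is empty.
\proofend

\begin{corollary} \label{ae}
For an analytic oval other than an ellipse, the billiard has positive topological entropy for all Euclidean structures outside a compact set of measure zero.
\end{corollary}

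\proof
A chord with parallel tangents at its ends determines a line of structures, those in which it is orthogonal to these tangents. Such chords form a circle, and we obtain a smooth map from a cylinder to the space of structures. The set $\mathcal Z(\gamma)$ is the image of the closed set of pairs in which the structure lies in $\mathcal Z(\gamma)$ and the chord is a diameter. By the preceding proof, this set meets each line in a countable set. Hence it has measure zero, and so does its image.
\proofend

For example, a non-elliptic analytic oval on an algebraic curve is a limit of chaotic ovals on curves of the same degree.

\section{Chaos in linear images of ovaloids} \label{ovaloid}

\begin{theorem} \label{chaos}
Let $M\subset\R^d$ be an ovaloid other than an ellipsoid. For a non-empty open set of Euclidean structures, the billiard inside $M$ has a hyperbolic set of positive topological entropy. If $d\ge3$ then, for a non-empty open set of Euclidean structures, the geodesic flow on $M$ has positive topological entropy.
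\end{theorem}

\proof
Some projection of $M$ to a plane is bounded by an oval $\gamma$ that is not an ellipse. Otherwise the odd part of the support function would be linear on every 2-plane, and the square of its even part would be quadratic on every 2-plane. The same would then hold on the whole space, by additivity and the parallelogram law, and $M$ would be an ellipsoid.

By Proposition \ref{compact}, the billiard in $\gamma$ has positive entropy for some Euclidean structure. By Katok's theorem \cite{Ka}, it has a compact hyperbolic set $\Lambda$ of positive entropy, which is disjoint from the boundary of the annulus.

{\it The billiard.} Write $\R^d=\R^2\times\R^{d-2}$, with the metric $|dX|^2+\delta|dV|^2$. Near the curve that projects to $\gamma$, choose coordinates $(s,v)$ on $M$, $v\in\R^{d-2}$, in which the projection is
$$
X=\gamma(s)+\rho(s,v)N(s).
$$
Here $N$ is the inner unit normal, and $\rho$ has a non-degenerate minimum in $v$, equal to zero, at $v=0$.

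Billiard orbits are the critical configurations of the length functional, which is smooth in $\delta$ up to $\delta=0$ near the chords of $\Lambda$. For $\delta=0$, every orbit $(s_j,\theta_j)$ in $\Lambda$ gives a critical configuration $(s_j,0)$. Its Hessian is the direct sum of the Hessian of the plane billiard and of the blocks $-2\sin\theta_j\,\partial_v^2\rho$.

Uniform hyperbolicity is equivalent to a uniform bound on the inverse of the Hessian in $\ell^\infty$, see \cite{AMB}. So the first summand has a uniformly bounded inverse, and clearly so does the second. By the implicit function theorem, these configurations continue to small $\delta>0$, injectively, equivariantly with respect to the shift, and with uniformly invertible Hessians. This gives a hyperbolic set conjugate to $\Lambda$, and it persists under small changes of the structure.

{\it The geodesic flow.} We use Birkhoff's observation that the geodesics on a flattened surface tend to billiard trajectories, cf.\ \cite{Kou}. Project $M$ to $\R^{d-1}$ along a line in the kernel of the above projection. The image is bounded by an ovaloid $\Gamma$ that is not an ellipsoid. By the first part, we may choose a structure on $\R^{d-1}$ for which the billiard map $T$ in $\Gamma$ has a hyperbolic set $\Lambda'$ of positive entropy. Equip $\R^{d-1}\times\R$ with the metric $|dX|^2+\eps^2dV^2$.

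Near the fold of the projection, take coordinates $(s,v)$ on $M$, where $s\in\Gamma$ is the point nearest to $X$ and $v^2$ is the distance to it. The induced metric is
$$
g_{v^2}(ds,ds)+4v^2dv^2+\eps^2dV^2,\qquad \partial_vV\ne0,
$$
where $g_{v^2}$ is the metric of the hypersurface parallel to $\Gamma$. Uniformly in $\eps$, this metric is comparable to $|ds|^2+(v^2+\eps^2)dv^2$, and its $s$-derivatives are bounded by a multiple of it. Hence, along a unit speed geodesic, the momentum
$$
p_s=g_{v^2}(\dot s,\cdot\,)+O(\eps)
$$
has a uniformly bounded derivative.

If $|p_s|$ is bounded away from $1$, then $(v^2+\eps^2)\dot v^2$ is bounded away from zero near the fold. So the geodesic crosses the band $|v|\le v_0$ in time $O(v_0^2+\eps v_0)$, and $(s,p_s)$ changes by an amount of the same order. Outside the band, the metric converges smoothly to the flat one. Let $\eps\to0$, and then $v_0\to0$. It follows that the second return map $T_\eps$ to the fold, in the coordinates $(s,p_s)$, converges to $T^2$ uniformly near $\Lambda'$, with bounded return times.

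For any $\eta>0$ and small enough $\eps$, every $T^2$-orbit in $\Lambda'$ stays within $\eta$ of an orbit of $T_\eps$. This is the usual topological stability of a hyperbolic set. Indeed, after inverting the linearized equation, the deviation between the orbits is a fixed point of a map that takes a small ball in $\ell^\infty$ to itself and is continuous in the product topology, so the Schauder--Tychonoff theorem applies. Taking $\eta$ less than one third of an expansivity constant of $\Lambda'$, we obtain exponentially many separated orbits of $T_\eps$. Thus the geodesic flow has positive entropy. The argument uses only the uniform closeness of the return map to $T^2$, so it applies to all nearby structures.
\proofend

\begin{problem}
{\rm Theorem \ref{chaos} gives an open set of structures, whereas Theorem \ref{main} and Corollary \ref{ae} give almost all of them. Does the geodesic flow on an analytic ovaloid, other than an ellipsoid, have positive entropy for almost every Euclidean structure? Does Corollary \ref{ae} hold for smooth ovals?}
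\end{problem}

\end{document}
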